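# Correlating without Ellipsoids in Multi-Player General-Sum Sequential Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Two families of efficient algorithms compute correlated equilibria in multi-player, general-sum games. Regret minimizers such as CFR store only a vector of regrets, but need $\mathrm{poly}(1/\varepsilon)$ iterations. Ellipsoid Against Hope and its descendants depend only on $\log(1/\varepsilon)$, but they are cutting-plane methods and use quadratic memory. We show that this trade-off can be avoided. We design an interior-point variant of CFR, called CFR-N, for sequential games with chance and any number of players. In a game with $N$ sequences, it reaches an $\varepsilon$-coarse correlated equilibrium in $O(N\log^2(N/\varepsilon))$ iterations. It runs in expected time polynomial in the game size and $\log(1/\varepsilon)$, and stores only $O(N)$ numbers of logarithmic length. The combination of polynomial time and memory linear in the number of regrets extends to extensive-form correlated equilibria. It also extends to correlated equilibria of all succinct games covered by Papadimitriou and Roughgarden. No method that uses the game only as a separation oracle can achieve it.

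## 1 Introduction

Correlated equilibria (CEs) [4] model players who follow the private recommendations of a mediator. In sequential games, their main tractable forms are the *coarse correlated equilibrium* (CCE) and the *extensive-form correlated equilibrium* (EFCE) [25]. Celli, Marchesi, Bianchi and Gatti [7] prove that a welfare-maximizing CCE is hard to approximate with three players, or with two players and chance. Hence, unless $\mathsf P=\mathsf{NP}$, one cannot efficiently write down a linear program describing the equilibrium outcomes and pass it to a standard solver. Two ways of finding *some* equilibrium efficiently are known.

The first is regret minimization. The CFR-Jr algorithm of [7] averages the product distributions generated by counterfactual regret minimization (CFR) [27], and approaches the CCEs at rate $T^{-1/2}$. Later work reached EFCEs [10] and improved the rate for CCEs to $\log T/T$ [9] and then $1/T$ [17]. These methods store little more than one vector of regrets, which lets them scale. However, their running-time bounds are exponential in the number of digits of accuracy.

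The second is the *Ellipsoid Against Hope* algorithm of Papadimitriou and Roughgarden [21]. It was amended in [15], adapted to EFCEs in [14], and generalized in [8, 11, 26]. Its running time is polynomial in the number of digits, but it stores a dense matrix and a list of past cuts, and it is regarded as impractical [7]. Other cutting-plane methods [24] take fewer iterations and still need quadratic memory. To our knowledge, every previous algorithm that is polynomial in $\log(1/\varepsilon)$ on general sequential games is of this kind.

**Original contributions.** We give an algorithm, CFR-N, with the memory of the first family and the accuracy of the second. For CCEs in a game with $N$ sequences, the comparison is as follows, where $\tilde O$ hides powers of $\log(N/\varepsilon)$.

| Method | Iterations | Numbers stored |
|---|---|---|
| CFR-Jr [7] | $\mathrm{poly}(N)/\varepsilon^2$ | $O(N)$, excluding the output |
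| Ellipsoid Against Hope [11, 21] | $\tilde O(N^2)$ | $\Omega(N^2)$ |
| The same with optimal cutting planes [24] | $\tilde O(N)$ | $\Omega(N^2)$ |
| **CFR-N** | $\tilde O(N)$ | $O(N)$, excluding the output |

CFR-N also computes EFCEs (Theorem 7), and CEs of games given by an oracle for expected utilities (Theorem 8). Two short lower bounds put this in context. The iteration count is optimal up to logarithms among methods that access the game through expectations (Theorem 2). The memory bound is impossible for methods that use only the orthogonality identity on which Ellipsoid Against Hope rests (Theorem 3).

The new idea is to correlate the players *within* each iteration. Around any product distribution, we construct an explicit convex family of correlated distributions that contains all nearby product distributions. Over this family, an implicit learning step, normally a fixed-point problem, becomes one linear system.

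Several ingredients come from earlier work:

- The logarithmic potential is in the style of Karmarkar [16]. Logarithmic regularizers are used for learning in games in [9].
- Implicit learning steps appear in [22], and proximal steps of prescribed length in [19].
- The EFCE fixed point is from [10], and its multiplicative stability was observed in [2].
- Linear systems are solved in linear space by the algorithm of Liu, Nguyen and Yang [18].

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $\mathbf 1$ for the all-ones vector, and $\mathbf 1_a$ for a unit vector. Products $\circ$, quotients and inequalities of vectors are coordinatewise.

### 2.1 Extensive-form games and solution concepts

Let $\Gamma$ be an extensive-form game (EFG) with perfect recall, chance moves, payoffs $u_i(z)\in[0,1]$ at the leaves $z\in Z$, and encoding length $|\Gamma|$. A *sequence* is a pair $(I,a)$ of an information set (infoset) and an action $a\in A(I)$. There are $N\ge2$ sequences in total. We write $\preceq$ for precedence among the infosets, or among the sequences, of one player. A *plan* $\sigma_i$ selects an action at each infoset of player $i$.

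For an infoset $I$ of player $i$, the *counterfactual value* $U_I(\sigma_i,\sigma_{-i})\in[0,1]$ is her expected payoff from the leaves below $I$ when she plays to reach $I$ and then follows $\sigma_i$. For a sequence $\tau=(J,b)$, let $\chi_\tau(\sigma_i)$ indicate that $\sigma_i$ selects $b$ at $J$ and all of the player's actions leading to $J$.

**Definition 1.** A distribution $\mu$ over plan profiles is an *$\varepsilon$-CCE* if, for every player $i$ and plan $\beta$ of hers,
$$\mathbb E_\mu[u_i(\beta,\sigma_{-i})-u_i(\sigma)]\le\varepsilon.$$
It is an *$\varepsilon$-EFCE*, in the trigger formulation of [10], if for every $i$, $\beta$, and sequence $\tau=(J,b)$ of player $i$,
$$\mathbb E_\mu\big[\chi_\tau(\sigma_i)\,(U_J(\beta,\sigma_{-i})-U_J(\sigma))\big]\le\varepsilon.$$
In a normal-form game, $\mu$ is an *$\varepsilon$-CE* if no player gains more than $\varepsilon$ by applying a function to her recommended action.

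Our algorithms output a weighted list of efficiently samplable distributions. As usual, memory excludes the read-only input and the write-only output. A mediator does not need to store the list. It can keep one entry, and replace it by each new entry with probability equal to the new weight divided by the total weight so far. Our memory bounds therefore also cover drawing the recommendations.

### 2.2 Regrets and regret systems

CFR tracks the immediate counterfactual regrets
$$r_{I,a}(\sigma)=U_I(\sigma_i^{I\to a},\sigma_{-i})-U_I(\sigma),\tag{1}$$
where $\sigma_i^{I\to a}$ is $\sigma_i$ changed to select $a$ at $I$. The next definition isolates the properties of these regrets that we use.

**Definition 2.** A *regret system* consists of:

- finite action sets $A_k$, called *blocks*, of total size $K$;
- a function $r:\prod_kA_k\to[-1,1]^D$, where $2\le K\le D$;
- a *response map* $X$ from $\mathbb R^D_{>0}$ to product distributions on $\prod_kA_k$.

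Writing $r(\mu)=\mathbb E_\mu\, r(\sigma)$, we require the following for some $\kappa\ge2$.

**(R1)** $\langle y,r(X(y))\rangle=0$ for every $y$.

**(R2)** Let $\|h\|\le1/\kappa$, $\pi=X(y)$ and $\pi'=X(y\circ(\mathbf 1+h))$. Then $\pi'=\pi[\xi]$ for some $\xi\in\mathbb R^K$ with $\|\xi\|\le\kappa\|h\|$, where
$$\pi[\xi]_k(a):=\pi_k(a)\big(1+\langle\xi_k,\mathbf 1_a-\pi_k\rangle\big).$$

Condition (R1) is the identity of Hart and Schmeidler [13], which supplies the cuts in Ellipsoid Against Hope. For the regrets (1), the blocks are the infosets, and $X(y)$ plays $a$ at $I$ with probability proportional to $y_{I,a}$.

**Lemma 1.** *There are regret systems with the following parameters, where $\eta\ge0$.*

| Game | $D$ | $\kappa$ | $r(\mu)\le\eta\mathbf 1$ yields an |
|---|---|---|---|
| EFG, regrets (1) | $N$ | $2$ | $N\eta$-CCE |
| EFG, trigger regrets | $\le N+N^2$ | $110N^3$ | $(N+1)\eta$-EFCE |
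| $n$ players, $2$ to $m$ actions each | $\le nm^2$ | $8m^{3/2}$ | $m\eta$-CE |

*In each case, if $s$ is a vector of positive $B$-bit integers, then $X(\mathbf 1/s)$ can be computed to within $2^{-B}$ in polynomial time with $O(D(B+\log D))$ bits.*

The proof is in Appendix A.

## 3 Hardness of reaching high accuracy

We first ask how many iterations are necessary. An *expectation query* specifies a distribution over pairs $(\sigma,\sigma')$ and a $[-1,1]$-valued function of $(\sigma,\sigma',r(\sigma),r(\sigma'))$, with $r$ as in (1). It returns the expectation of that function up to a given tolerance.

**Theorem 2.** *Fix $c\ge1$. Suppose that an algorithm accesses the game only through rounds of at most $N^c$ expectation queries of tolerance $N^{-c}$, and outputs a profile whose law is a $(1/N)$-CCE. Then it needs $\Omega(N/\log N)$ rounds.*

Next we consider memory. A *black-box method* queries nonzero vectors $y\in\mathbb R^D_{\ge0}$, which it holds in memory. It receives answers $r\in[-1,1]^D$ about which it knows only that $\langle y,r\rangle=0$. It succeeds if some convex combination of the answers is at most $\eta\mathbf 1$. Ellipsoid Against Hope is such a method, whichever cutting-plane routine it uses. The next statement is a direct consequence of a theorem of Blanchard [5].

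**Theorem 3.** *Let $D$ be large and even, and let $\exp(-D^{o(1)})\le\eta\le1/D$. A black-box method that succeeds with probability $9/10$ against every oracle either uses $(D/2)^{9/8}$ bits of memory or makes $D^{-1}\eta^{-1+o(1)}$ queries.*

Both proofs are in Appendix B. Thus, high accuracy in linear memory requires more than (R1). We will use (R2), together with the fact that $r$ is an expectation over pure profiles.

## 4 CFR with Newton steps (CFR-N)

CFR-N gives each iteration a weight $w$, and maintains a positive integer vector $s$ of *slacks*. Up to rounding, $s$ equals $\mathbf 1$ minus the weighted cumulative regret. While $s$ stays positive, the average regret is therefore at most about $1/W$, where $W$ is the total weight.

Each iteration increases the potential $\sum_j\ln s_j$ by a fixed amount. Since each $s_j$ is at most about $W$, this forces $W$ to grow exponentially.

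An iteration starts from
$$\pi=X(\mathbf 1/s),\qquad v(\sigma)=r(\sigma)/s,\qquad \bar v=v(\pi).$$
For CCEs, $\pi$ plays each action with probability inversely proportional to its slack. Playing $\pi$ itself cannot increase the concave potential, because $\langle\mathbf 1,\bar v\rangle=0$. We therefore correct $\pi$ by a small amount of correlation.

### 4.1 The Newton step

Fix a positive integer $\ell$ and a power of two $\delta\le1/4$.

**Definition 3.** A *local model* at $s$ is a matrix $G$ with $D$ rows, each of norm at most $1/\delta$, with the following properties.

**(M1)** For every $c$ with $\|c\|\le\delta$, there is a distribution $\mu_c$ with $\|r(\mu_c)-s\circ(\bar v-Gc)\|_\infty\le2^{-\ell-1}$.

**(M2)** $\langle\lambda,\bar v\rangle\le\frac{\delta}{16}\|G^\top\lambda\|$ whenever $\|\lambda-\mathbf 1\|\le\delta$.

The matrix $G$ may have exponentially many columns. The Newton step needs only the $D\times D$ matrix $C=GG^\top$. For a weight $w>0$, let $\lambda$ solve
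$$(\mathrm{Id}+w^2C)\,\lambda=\mathbf 1+w\bar v,\tag{2}$$
and set
$$h=\lambda-\mathbf 1,\qquad c=wG^\top\lambda,\qquad \theta(w)^2=\|h\|^2+\|c\|^2=\|h\|^2+w^2\lambda^\top C\lambda.$$
Then $h=w(\bar v-Gc)$. So, by (M1), playing $\mu_c$ with weight $w$ changes the slacks to approximately $s\circ(\mathbf 1-h)$.

> **Algorithm 1: CFR-N**
>
> Set $s\gets\mathbf 1$ and $W\gets0$. While $W<2^\ell$:
>
> 1. Set $\pi\gets X(\mathbf 1/s)$ and take a local model at $s$.
> 2. Find a power of two $w\le2^\ell$ such that $\theta(w)\le\delta$, and either $\theta(w)\ge\delta/4$ or $w=2^\ell$.
> 3. Output $\mu_c$ with weight $w$.
> 4. Set $s\gets\lceil s\circ(\mathbf 1-h)\rceil$ and $W\gets W+w$.

**Lemma 4.** *Step 2 can be carried out with $O(\log(\ell+\log(D/\delta)))$ evaluations of $\theta$ to within $\delta/4$, and returns $w\ge\delta^2/(8D)$. If $\delta/4\le\theta(w)\le\delta$, then*
$$\sum_j\ln(1-h_j)\ge\delta^2/192.$$

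Intuitively, (2) is an implicit step in a zero-sum game between a deviator who chooses $\lambda$ and a mediator who chooses $c$. Such a step gains a constant fraction of its squared length. Property (M2) ensures that the uncorrected term $\bar v$ cannot cancel this gain.

**Lemma 5.** *Let $\eta\le1/2$ and $T=256D(\ell+1)/\delta^2$, and suppose that $3T\le\eta2^\ell$. Then CFR-N stops within $T$ iterations, and the weighted average $\bar\mu$ of its outputs satisfies $r(\bar\mu)\le\eta\mathbf 1$.*

### 4.2 Constructing the joint distribution

Let $q=\ell+2$ and $\rho=1/(2q)$. Let $\delta$ be the largest power of two not exceeding $\sqrt\rho/(40\kappa)$. Define
$$\phi(\sigma)=\Big(\bigotimes_{k\in S}\sqrt\rho\,(\mathbf 1_{\sigma_k}-\pi_k)\Big)_{S\ne\varnothing},\qquad G=\frac1{2\delta}\,\mathbb E_\pi\big[v(\sigma)\phi(\sigma)^\top\big],\tag{3}$$
where $S$ ranges over the nonempty sets of blocks.

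The vector $\phi$ is exponentially long, but it is never formed. Instead we use the product distribution $\pi^\sigma$ obtained by moving $\pi$ slightly toward a pure profile $\sigma$:
$$\pi^\sigma_k(a)=\pi_k(a)\big(1+\rho\langle\mathbf 1_{\sigma_k}-\pi_k,\mathbf 1_a-\pi_k\rangle\big).$$

**Lemma 6.** *The matrix $G$ in (3) is a local model, and*
$$C=\frac1{4\delta^2}\,\mathbb E_\pi\big[v(\sigma)\,(v(\pi^\sigma)-\bar v)^\top\big].\tag{4}$$
*The distribution output in Step 3 is sampled as follows. Draw $\sigma\sim\pi$ and compute*
$$f(\sigma)=-\frac{w}{4\delta^2}\,\langle\lambda,\,v(\pi^\sigma)-\bar v\rangle.\tag{5}$$
*Accept $\sigma$ with probability $(1+f(\sigma))/2$, clipped to $[0,1]$, and otherwise repeat.*

The proof uses two facts. Every product distribution near $\pi$ has density $1+\langle\psi,\phi\rangle$ relative to $\pi$ for a short vector $\psi$, which gives (M2). Conversely, for *every* short $\psi$ this expression is nonnegative apart from an exponentially small mass, which gives (M1).

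Each output is thus described by the triple $(w,s,\lambda)$. For CCEs, drawing a recommendation from it takes a constant expected number of CFR passes. We can now state the main result, whose proof is in Appendix C with those of Lemmas 4–6.

**Theorem 7.** *Let $\Gamma$ be an EFG with perfect recall, chance moves and any number of players. Let $0<\varepsilon\le1/2$ and $L=\log(|\Gamma|/\varepsilon)$.*

1. *CFR-N computes an $\varepsilon$-CCE in $O(N\log^2(N/\varepsilon))$ iterations. Each iteration solves $O(\log\log(N/\varepsilon))$ positive definite linear systems of order $N$.*
2. *It can be implemented with $O(NL)$ bits of memory in expected time $\mathrm{poly}(|\Gamma|,L)$. The output is always correct.*
3. *With the $D\le N+N^2$ trigger regrets, it computes an $\varepsilon$-EFCE with $O(DL)$ bits of memory in expected time $\mathrm{poly}(|\Gamma|,L)$.*

An iteration accesses the game only through $\bar v$ and (4). For $\varepsilon=1/N$, this is one round of the kind allowed in Theorem 2. In that model, the iteration count is therefore optimal up to a factor $O(\log^3N)$.

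## 5 CFR-N with an expectation oracle

Formula (4) is a second moment, which is easy to compute from a game tree. The setting of [21] provides only expected utilities under product distributions. It includes polymatrix games, graphical games, and congestion games with explicitly listed strategies. This weaker access also suffices.

**Theorem 8.** *Consider an $n$-player game with at most $m$ actions per player and payoffs in $[0,1]$, given by an oracle for expected utilities under product distributions. For $0<\varepsilon\le1/2$, an $\varepsilon$-CE can be computed in expected time $\mathrm{poly}(n,m,\log(1/\varepsilon))$. The algorithm uses $O(nm^2\log(nm/\varepsilon))$ bits of memory besides the oracle's workspace, and its output is always correct.*

The proof, in Appendix D, replaces (3) by a model with polynomially many columns. Each column is the change in regret at a random product distribution near $\pi$, which we call a *probe*. Probes are regenerated from a short seed whenever they are needed.

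This model works for all three regret systems, and in exact arithmetic it can be run in a decentralized way. Each player keeps her own coordinates of $s$ and of the seed, from which she computes her part of every probe. The conjugate gradient method solves (2) with at most $D$ multiplications by $C$. To multiply by $C$, the players go through the probes. At each probe, every player observes her own regrets and contributes one number to a public sum. Thus each player's memory is linear in her *own* number of regrets.

## 6 Conclusions and future works

We showed that high-accuracy CCEs, EFCEs and CEs require neither cutting planes nor more memory than the regret vector. Slightly correlating each iterate turns an implicit regret update into a linear system.

The improvement is in memory, and our total running time is a larger polynomial than that of the best cutting-plane methods. We have not evaluated CFR-N experimentally. We also do not address normal-form CEs of sequential games, whose analogue in polytope games is PPAD-complete [1]. It would be interesting to know whether $\tilde O(\sqrt N)$ Newton steps suffice for two players, as they do in zero-sum games, and whether exact equilibria can be computed in polynomial time and linear memory.

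## References

[1] I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, B. H. Zhang. Fixed sets and the hardness of computing correlated equilibria. arXiv:2610.28141, 2026.

[2] I. Anagnostides, G. Farina, C. Kroer, A. Celli, T. Sandholm. Faster no-regret learning dynamics for extensive-form correlated and coarse correlated equilibria. EC, 2022.

[3] V. Anantharam, P. Tsoucas. A proof of the Markov chain tree theorem. *Statist. Probab. Lett.*, 1989.

[4] R. Aumann. Subjectivity and correlation in randomized strategies. *J. Math. Econ.*, 1974.

[5] M. Blanchard. Gradient descent is Pareto-optimal in the oracle complexity and memory tradeoff for feasibility problems. arXiv:2404.06720, 2024.

[6] A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier*, 1970.

[7] A. Celli, A. Marchesi, T. Bianchi, N. Gatti. Learning to correlate in multi-player general-sum sequential games. arXiv:1910.06228, 2019.

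[8] C. Daskalakis, G. Farina, M. Fishelson, C. Pipis, J. Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. arXiv:2412.20291.

[9] G. Farina, I. Anagnostides, H. Luo, C.-W. Lee, C. Kroer, T. Sandholm. Near-optimal no-regret learning dynamics for general convex games. NeurIPS, 2022.

[10] G. Farina, A. Celli, A. Marchesi, N. Gatti. Simple uncoupled no-regret learning dynamics for extensive-form correlated equilibrium. *J. ACM*, 2022.

[11] G. Farina, C. Pipis. Polynomial-time computation of exact $\Phi$-equilibria in polyhedral games. NeurIPS, 2024.

[12] J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *J. Comput. Syst. Sci.*, 2002.

[13] S. Hart, D. Schmeidler. Existence of correlated equilibria. *Math. Oper. Res.*, 1989.

[14] W. Huang, B. von Stengel. Computing an extensive-form correlated equilibrium in polynomial time. WINE, 2008.

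[15] A. X. Jiang, K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. *Games Econ. Behav.*, 2015.

[16] N. Karmarkar. A new polynomial-time algorithm for linear programming. *Combinatorica*, 1984.

[17] M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.

[18] Y. Liu, H.-A. Nguyen, J. Yang. Numerical linear algebra in linear space. arXiv:2507.02433, 2025.

[19] R. Monteiro, B. Svaiter. Iteration-complexity of a Newton proximal extragradient method for monotone variational inequalities and inclusion problems. *SIAM J. Optim.*, 2012.

[20] C. O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. *Numer. Math.*, 1993.

[21] C. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. *J. ACM*, 2008.

[22] G. Piliouras, R. Sim, S. Skoulakis. Beyond time-average convergence: Near-optimal uncoupled online learning via clairvoyant multiplicative weights update. NeurIPS, 2022.

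[23] E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.*, 2009.

[24] P. Vaidya. A new algorithm for minimizing convex functions over convex sets. *Math. Program.*, 1996.

[25] B. von Stengel, F. Forges. Extensive-form correlated equilibrium: Definition and computational complexity. *Math. Oper. Res.*, 2008.

[26] B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Learning and computation of $\Phi$-equilibria at the frontier of tractability. arXiv:2502.18582, 2025.

[27] M. Zinkevich, M. Johanson, M. Bowling, C. Piccione. Regret minimization in games with incomplete information. NIPS, 2007.

## A Omitted Proofs for Regret Systems

This appendix proves Lemma 1. We use the Markov chain tree theorem [3]: the stationary probabilities of an irreducible chain on $d$ states are proportional to homogeneous polynomials of degree $d-1$ in its rates, with nonnegative coefficients. Consequently, if all rates change by factors within $e^{\pm\alpha}$, then the stationary probabilities and their ratios change by factors within $e^{\pm2(d-1)\alpha}$.

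### A.1 CCEs

Under a product distribution $\pi$, independence gives $\sum_a\pi_I(a)r_{I,a}(\pi)=0$ at every infoset. This is (R1). Condition (R2) holds with $\xi_I=h_I/(1+\langle\pi_I,h_I\rangle)$ and $\kappa=2$.

For a plan $\beta$ of the player who owns $J$,
$$U_J(\beta,\sigma_{-i})-U_J(\sigma)=r_{J,\beta(J)}(\sigma)+\sum_I\big(U_I(\beta,\sigma_{-i})-U_I(\sigma)\big),$$
where $I$ ranges over her infosets immediately following $(J,\beta(J))$. Unrolling gives the decomposition of [27]:
$$U_J(\beta,\sigma_{-i})-U_J(\sigma)=\sum_{I\succeq J\text{ reachable from }J\text{ under }\beta}r_{I,\beta(I)}(\sigma).\tag{6}$$
Summing over her initial infosets expresses the gain from deviating to $\beta$ as a sum of at most $N$ coordinates of $r$.

### A.2 CEs

The blocks are the players. For $a\ne a'$, let
$$r_{i,a,a'}(\sigma)=\mathbb 1[\sigma_i=a]\,(u_i(a',\sigma_{-i})-u_i(\sigma)).$$
The gain from a deviation function is a sum of at most $m$ coordinates.

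Let $X(y)_i$ be the stationary distribution of the chain with rates $y_{i,a,a'}$. The balance equations give (R1). Replacing $y$ by $y\circ(\mathbf 1+h)$ changes $\pi_i$ by factors within $e^{\pm4m\|h_i\|}$. So $\xi_i(a)=\pi'_i(a)/\pi_i(a)-1$ satisfies $|\xi_i(a)|\le8m\|h_i\|$ and $\langle\xi_i,\pi_i\rangle=0$. This gives (R2).

### A.3 EFCEs

Besides the infosets, introduce a block $(\tau,I)$ with actions $A(I)$ for every sequence $\tau=(J,b)$ and every $I\succeq J$. These blocks describe a continuation plan $\sigma^\tau$, which is discarded when recommendations are issued. The coordinates are
$$r_\tau=\chi_\tau(\sigma_i)\big(U_J(\sigma^\tau,\sigma_{-i})-U_J(\sigma)\big),\qquad r_{\tau,I,a}=\chi_\tau(\sigma_i)\,r_{I,a}(\sigma^\tau,\sigma_{-i}).$$
Thus $K=D\le N+N^2$. By (6) applied to $\sigma^\tau$, each gain in Definition 1 is $r_\tau$ plus at most $N$ coordinates $r_{\tau,I,a}$.

**Response map.** Block $(\tau,I)$ plays the distribution $p^\tau_I$ proportional to $y_{\tau,I,\cdot}$. As in A.1, the coordinates $r_{\tau,I,a}$ then contribute zero to (R1).

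Let $p^\tau[\varsigma]$ be the product of these probabilities from $J$ down to the sequence $\varsigma$. Let $x_\varsigma=\mathbb E_\pi\chi_\varsigma$. Let $g_\varsigma$ be the sum of $u_i(z)$, weighted by the reach probabilities of chance and the opponents, over the leaves whose last sequence of player $i$ is $\varsigma$. Then
$$r_\tau(\pi)=x_\tau\sum_{\varsigma=(I,a):\,I\succeq J}p^\tau[\varsigma]\,g_\varsigma-\sum_{\varsigma\succeq\tau}x_\varsigma g_\varsigma.$$
Hence (R1) holds if, for every $\varsigma=(I,a)$,
$$x_\varsigma\sum_{\tau\preceq\varsigma}y_\tau=\sum_{\tau=(J,b):\,J\preceq I}y_\tau x_\tau\,p^\tau[\varsigma].\tag{7}$$

We solve (7) from the top of the tree down. At an infoset $I$, abbreviate $(I,a)$ to $a$. Equation (7) becomes
$$x_a(\Lambda+y_a)=\nu_a+\sum_bx_b\,y_b\,p^b_I(a).$$
Here $\Lambda$ sums $y_\tau$ over the sequences leading to $I$, and $\nu_a$ collects the terms of (7) with $J\prec I$.

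At an initial infoset, $\Lambda=0$ and $\nu=0$. We take $x$ to be the stationary distribution for the rates $y_bp^b_I(a)$ from $b$ to $a$.

At any other infoset, add a state $0$ that is entered at rate $\Lambda$ from every action. For each action $a'$, let $x^{(a')}$ be the stationary vector, normalized to equal $1$ at state $0$, when state $0$ moves only to $a'$, at rate $1$. Then $x=\sum_{a'}\nu_{a'}x^{(a')}$ solves the equation. Summing over $a$ gives $\Lambda\sum_ax_a=\sum_a\nu_a$. By (7) at the parent sequence of $I$, the right side equals $\Lambda x_{\mathrm{parent}}$. So $\pi_I(a)=x_a/x_{\mathrm{parent}}$ is a distribution.

**Stability.** Suppose that $y$ changes by factors within $e^{\pm\alpha}$. The rates then change within $e^{\pm3\alpha}$, the stationary vectors within $e^{\pm6N\alpha}$, and each $p^\tau[\varsigma]$ within $e^{\pm2N\alpha}$. Since $x$ is a nonnegative linear combination of earlier values $x_\tau$, its logarithmic change grows by at most $9N\alpha$ per level. All block probabilities therefore change within $e^{\pm18N^2\alpha}$.

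Take $\alpha=2\|h\|$ and define $\xi$ as in A.2. Then $\|\xi\|\le72N^2\sqrt K\,\|h\|\le110N^3\|h\|$.

### A.4 Computing the responses

Only the stationary distributions need comment. We compute them by state elimination, as analyzed in [20]. Removing a state and redirecting its incoming rates in proportion to its outgoing rates preserves the ratios of the remaining stationary probabilities. The probability of the removed state is then recovered from its balance equation.

This uses $O(D)$ numbers and no subtractions. By the tree theorem, rounding at one stage causes a relative error of $\mathrm{poly}(D)$ times the unit roundoff. These errors add over the stages and, as in A.3, over the levels of the tree. Floating-point numbers with $O(B+\log D)$ bits therefore suffice. ∎

## B Omitted Proofs for the Lower Bounds

**Proof of Theorem 2.** Take $N/2$ players who simultaneously choose bits. Form $R=\lfloor N/(2g)\rfloor$ groups of $g=\lceil(2c+3)\log_2N\rceil$ players, and give the remaining players payoff zero. Each group has an independent, uniformly random $g$-bit code. A player earns $1$ if she plays her own bit of the code and all earlier groups play their codes. Otherwise she earns $0$.

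In a $(1/N)$-CCE, the probability that a given player errs while all earlier groups are correct is at most $1/N$. Hence all groups play their codes with probability at least $1/2$.

Suppose that the algorithm uses fewer than $R$ rounds. In round $t$, answer according to the game in which all groups after the $t$-th have payoff zero. The queries of round $t$ are then independent of the $t$-th code. The regrets in this game differ from the true ones only on profiles that match that code. So the expected error of an answer is at most $4\cdot2^{-g}$.

By Markov's inequality and a union bound, all answers are within tolerance except with probability $4N^{2c+1}2^{-g}\le4/N^2$. Given these answers, the output is independent of the last code. Now consider the valid oracle that gives these answers whenever they are within tolerance, and exact answers otherwise. Against it, the output matches all codes with probability at most $2^{-g}+4/N^2<1/2$, a contradiction. ∎

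**Proof of Theorem 3.** In the *feasibility problem*, a convex subset of the unit ball of $\mathbb R^d$ contains a ball of radius $\epsilon$. One must find a point of the set using a separation oracle, which may be randomized and time-dependent. Theorem 2 of [5], with its trade-off parameter set to $1/8$, states the following. For large $d$ and $\exp(-d^{o(1)})\le\epsilon\le1/\sqrt d$, a randomized algorithm that succeeds with probability $9/10$ either uses $d^{9/8}$ bits or makes $d^{-1/4}\epsilon^{-1+o(1)}$ queries.

Let $d=D/2$ and $\epsilon=2\sqrt d\,\eta$. Let $p_1,\dots,p_D$ be the vectors $\pm\sqrt d\,\mathbf 1_k$, whose convex hull contains the unit ball. Given a query $y$, put $x=\sum_jy_jp_j/\sum_jy_j$.

If $x$ is feasible, the feasibility problem is solved, and we answer $r=0$. Otherwise, obtain a unit vector $g$ with $\langle g,x'-x\rangle<0$ for all feasible $x'$. When $\|x\|>1$, take $g=x/\|x\|$ without calling the oracle. Answer
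$$r_j=\langle g,x-p_j\rangle/(2\sqrt d).$$
Then $|r_j|\le1$ and $\langle y,r\rangle=0$.

Write the center of the inner ball as a convex combination $\sum_jy^*_jp_j$. Every answer at an infeasible point satisfies $\langle y^*,r\rangle>\epsilon/(2\sqrt d)=\eta$. The method can therefore succeed only by finding a feasible point, and the quoted bound applies. ∎

## C Omitted Proofs for CFR-N

**Proof of Lemma 4.** The pair $(h,c)$ satisfies $h+wGc=w\bar v$ and $c-wG^\top h=wG^\top\mathbf 1$. Equivalently,
$$(\mathrm{Id}+wH)(h,c)=wb,$$
where $H(h,c)=(Gc,-G^\top h)$ is skew-symmetric and $b=(\bar v,G^\top\mathbf 1)$. Hence
$$\theta(w)^2=w^2\,b^\top(\mathrm{Id}+w^2H^\top H)^{-1}b.$$
It follows that $\theta(2w)\le2\theta(w)$. Since $s\ge\mathbf 1$, we also have $\theta(w)\le w\|b\|\le2wD/\delta$.

Say that $w$ *passes* if the estimate of $\theta(w)$ is at most $3\delta/4$. A passing $w$ has $\theta(w)\le\delta$, and every $w\le\delta^2/(4D)$ passes. If $2^\ell$ passes, return it. Otherwise, binary search on the exponent finds a passing $w\ge\delta^2/(8D)$ such that $2w$ fails. Then $\theta(w)\ge\theta(2w)/2\ge\delta/4$.

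For the second claim, use $\ln(1-x)\ge-x-\frac23x^2$ for $|x|\le1/4$, together with $\mathbf 1=\lambda-h$:
$$\sum_j\ln(1-h_j)\ \ge\ \tfrac13\|h\|^2-\langle\lambda,h\rangle\ =\ \tfrac13\|h\|^2+\|c\|^2-w\langle\lambda,\bar v\rangle.$$
Since $\|h\|\le\delta$, (M2) gives $w\langle\lambda,\bar v\rangle\le\delta\|c\|/16$. The sum is therefore at least
$$\theta\Big(\frac\theta3-\frac\delta{16}\Big)\ge\frac\delta4\Big(\frac\delta{12}-\frac\delta{16}\Big)=\frac{\delta^2}{192}.\qquad∎$$

**Proof of Lemma 5.** We prove the lemma under three relaxations that are needed later.

- **(i)** The output $\mu$ is only within $\ell_1$-distance $2^{-\ell-1}$ of $\mu_c$.
- **(ii)** The new slack $s'$ is any integer vector between $s\circ(\mathbf 1-h)$ and $s\circ(\mathbf 1-h)+2\cdot\mathbf 1$.
- **(iii)** In place of (M2), every iteration with $w<2^\ell$ satisfies $\sum_j\ln(1-h_j)\ge\delta^2/256$.

The slacks remain positive integers because $|h_j|\le1/4$. By (M1), (i) and $w\le2^\ell$, we have $w\,r(\mu)\le s\circ h+\mathbf 1$. Hence $s'\le s-w\,r(\mu)+3\cdot\mathbf 1$. After $t$ iterations,
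$$\mathbf 1\le s\le(1+3t)\mathbf 1-W\,r(\bar\mu).\tag{8}$$

Suppose that $W<2^\ell$ after $T$ iterations. Then (8) gives $s_j\le1+3T+2^\ell\le2^{\ell+1}$, so $\sum_j\ln s_j<D(\ell+1)$. But (ii) and (iii) give $\sum_j\ln s_j\ge T\delta^2/256=D(\ell+1)$, a contradiction.

So the algorithm stops within $T$ iterations. At that point (8) yields $r(\bar\mu)\le3T2^{-\ell}\mathbf 1\le\eta\mathbf 1$. ∎

**Proof of Lemma 6.** In this proof, $\|\cdot\|_q$ denotes the $L^q(\pi)$ norm.

*Formula (4).* We have
$$1+\langle\phi(\sigma),\phi(\sigma')\rangle=\prod_k\big(1+\rho\langle\mathbf 1_{\sigma_k}-\pi_k,\mathbf 1_{\sigma'_k}-\pi_k\rangle\big).$$
Every factor has mean one over $\sigma'_k\sim\pi_k$, and it is nonnegative because $\|\mathbf 1_a-\pi_k\|^2\le2$. So $\pi^\sigma$ is a product distribution, and the right side is its density relative to $\pi$. Therefore
$$G\phi(\sigma)=\frac{v(\pi^\sigma)-\bar v}{2\delta}.\tag{9}$$
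This gives (4). It also bounds the rows of $G$, since $C_{jj}\le1/(2\delta^2)$.

*Property (M2).* Let $\|\lambda-\mathbf 1\|\le\delta$ and $\pi'=X(\lambda/s)$. By (R2), $\pi'=\pi[\xi]$ with $\|\xi\|^2\le\kappa^2\delta^2\le\rho/1600$. Expanding the product shows that $\pi'$ has density $1+\langle\psi,\phi\rangle$, where $\psi=(\bigotimes_{k\in S}\xi_k/\sqrt\rho)_{S\ne\varnothing}$. Moreover,
$$\|\psi\|^2=\prod_k\big(1+\|\xi_k\|^2/\rho\big)-1\le e^{1/1600}-1\le32^{-2}.$$
Thus $v(\pi')=\bar v+2\delta G\psi$. By (R1), $\langle\lambda,v(\pi')\rangle=0$, so
$$\langle\lambda,\bar v\rangle=-2\delta\langle G^\top\lambda,\psi\rangle\le\tfrac\delta{16}\|G^\top\lambda\|.$$

*A moment bound.* We claim that, for every scalar $c_0$ and vector $c$,
$$\|c_0+\langle c,\phi\rangle\|_q^2\le c_0^2+\|c\|^2.\tag{10}$$
This is a hypercontractive inequality in the manner of [6]. It rests on the following fact [23]: if $\mathbb E[V\mid Y]=0$, then
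$$\|Y+V\|_q^2\le\|Y\|_q^2+(q-1)\|V\|_q^2.$$
The fact is trivial for $Y=0$. Otherwise, $t\mapsto\|Y+tV\|_q^2$ has derivative zero at $0$, and Hölder's inequality bounds its second derivative by $2(q-1)\|V\|_q^2$.

We prove (10) by induction on the number of blocks. Separating the last block $k$, write the function as $F_0+V$, where
$$V=\sqrt\rho\sum_{a\in A_k}\big(\mathbb 1[\sigma_k=a]-\pi_k(a)\big)F_a.$$
Here $F_0$ and the $F_a$ are functions of the same form in the earlier blocks, and their coefficient vectors partition $(c_0,c)$. Given the earlier blocks, $V$ has mean zero. Cauchy–Schwarz gives $V^2\le2\rho\sum_aF_a^2$, so $\|V\|_q^2\le2\rho\sum_a\|F_a\|_q^2$. Since $2\rho(q-1)\le1$, the induction hypothesis gives (10).

*Property (M1).* For $\|c\|\le\delta$, let $f=-\langle c,\phi\rangle/(2\delta)$. Then $\mathbb E_\pi f=0$ and $\mathbb E_\pi[(1+f)v]=\bar v-Gc$. By (10), $\|f\|_q\le1/2$.

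Let $\tilde f$ be $f$ clipped to $[-1,1]$, and let $\mu_c$ be proportional to $\pi\cdot(1+\tilde f)$. We have $\mathbb E_\pi|f-\tilde f|\le\mathbb E_\pi|f|^q\le2^{-q}$, and so $|\mathbb E_\pi\tilde f|\le2^{-q}$. Hence
$$\|\mu_c-\pi\cdot(1+f)\|_{\ell_1}\le2^{1-q}=2^{-\ell-1},$$
which proves (M1).

For $c=wG^\top\lambda$, equation (9) turns $f$ into (5). The stated procedure is rejection sampling from $\mu_c$, and each trial accepts with probability at least $1/4$. ∎

**Proof of Theorem 7.** Take $\eta=\varepsilon/(N+1)$ and the corresponding system from Lemma 1. With the model of Lemma 6, $T=O(\kappa^2D\ell^2)$. The least $\ell$ with $3T\le\eta2^\ell$ is therefore $O(\log(N/\varepsilon))$. Lemmas 4 and 5 give Part 1, and the correctness and polynomial iteration bound for EFCEs. It remains to bound the resources used by one iteration.

*Precision.* The numbers $D$, $1/\delta$, $s_j$, $w$ and $1/w$ are all at most $2^{O(\ell)}$. The entries of $\bar v$, $C$ and $v(\pi^\sigma)$ are formed from expectations of bounded functions under product distributions on profiles, or on pairs of profiles. They are thus $2^{O(\ell)}$-Lipschitz in $\pi$. Since $\mathrm{Id}+w^2C\succeq\mathrm{Id}$, small errors in $\bar v$ and $C$ are amplified by at most $2^{O(\ell)}$ in $\lambda$, $\theta^2$ and $f$.

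Consequently, additive precision $2^{-B}$ with $B=O(\ell)$ suffices for the estimates in Lemma 4 and for relaxations (i) and (ii). For (ii), estimate $s_j(1-h_j)$ to within $1/2$, add $1/2$, and round up. Each iteration restarts from the integer vector $s$, so errors accumulate only as already counted in (8).

*Entries.* Each coordinate of $r$ is a sum of at most $2|Z|$ terms of the form $\alpha\prod_kF_k(\sigma_k)$, where $|\alpha|\le1$ and the $F_k$ are indicators read off the tree. The expectation of a term factors over the blocks. In (4), a pair of terms contributes $\alpha\alpha'$ times
$$\prod_k\ \sum_{a,a'}\pi_k(a)\pi_k(a')\big(1+\rho\langle\mathbf 1_a-\pi_k,\mathbf 1_{a'}-\pi_k\rangle\big)F_k(a)F'_k(a')$$
to $\mathbb E_\pi[r_j(\sigma)r_{j'}(\pi^\sigma)]$. Hence any entry of $\bar v$, $C$ or $v(\pi^\sigma)$ can be computed deterministically in polynomial time with $O(DL)$ bits.

*Linear systems.* We use Theorem 1 of [18]. It takes an invertible $D\times D$ integer matrix and an integer right-hand side, both read-only and with entries in $[-U,U]$, together with $\zeta\in(0,1)$. With high probability, it returns an entrywise $(1+\zeta)$-multiplicative approximation of the solution. It uses time $\mathrm{poly}(D,\log U,\log(1/\zeta))$ and $O(D\log(DU))$ bits of memory.

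Apply this to system (2), rounded and scaled to integers, with $U=2^{O(\ell)}$ and $\zeta=2^{-O(\ell)}$. The matrix is never stored: whenever the solver reads an entry, we recompute it. We then check the residual, and rerun the solver if it is too large. Since the exact matrix dominates the identity, a small residual certifies a small error.

The output is therefore always correct, the expected time is polynomial, and the memory is $O(DL)$ bits. ∎

## D Omitted Proofs for the Oracle Model

We need a sampling lemma that assumes no upper bound on the samples. Its proof uses a regularized form of Forster's normalization [12].

**Lemma 9.** *Let $Q$ be a random positive semidefinite $d\times d$ matrix with finite support. Suppose that $\Pr[x^\top Qx\ge\|x\|^2]\ge1/2$ for every $x$. Let $\bar Q$ be the average of $M\ge2^{11}d^2$ pairwise independent copies of $Q$. Then $\bar Q\succeq\mathrm{Id}/32$ with probability at least $1/2$.*

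*Proof.* The function $\operatorname{tr}P-\ln\det P+8d\,\mathbb E\ln(1+\operatorname{tr}PQ)$ attains its minimum over $P\succ0$. At a minimizer,
$$P^{-1}=\mathrm{Id}+8d\,\mathbb E\frac{Q}{1+\operatorname{tr}PQ}.$$
Let $Y=P^{1/2}QP^{1/2}/(1+\operatorname{tr}PQ)$, so that $\mathrm{Id}=P+8d\,\mathbb EY$. Taking traces gives $\mathbb E\operatorname{tr}Y\le1/8$, and hence $\Pr[\operatorname{tr}PQ\ge1]\le1/4$.

For a unit vector $x$, the events $x^\top Qx\ge1$ and $\operatorname{tr}PQ<1$ thus hold together with probability at least $1/4$. It follows that $P^{-1}\succeq(1+d)\mathrm{Id}$. In particular $P\preceq\mathrm{Id}/2$, and so $\mathbb EY\succeq\mathrm{Id}/(16d)$.

The Frobenius norm of $Y$ is at most $1$. By Chebyshev's inequality, the sample average $\bar Y$ is within $1/(32d)$ of $\mathbb EY$ with probability at least $1/2$. In that case $P^{1/2}\bar QP^{1/2}\succeq\bar Y\succeq\mathrm{Id}/(32d)$, which gives $\bar Q\succeq\mathrm{Id}/32$. ∎

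**Proof of Theorem 8.** Players with only one action can be ignored. We construct a model for an arbitrary regret system, using only evaluations of $r$ at product distributions.

*Probes.* Let $\delta$ be the largest power of two not exceeding $2^{-15}/(\kappa K^6)$. Let $M=2^{11}D^2$, and let $p\in[M,2M]$ be prime. Draw a seed $\alpha,\beta\in\mathbb Z_p^K$ uniformly, and set
$$u_j=((\alpha+j\beta)\bmod p)/p,\qquad j=1,\dots,M.$$
These vectors are pairwise independent and uniform on $\{0,1/p,\dots,1-1/p\}^K$. For $t\in\{\pm1,\dots,\pm K\}$, define the probe $\pi^{j,t}=\pi[tu_j/K^2]$ and the column
$$G_{j,t}=\frac{v(\pi^{j,t})-\bar v}{2\delta\sqrt{2KM}}.$$
The rows of $G$ have norm at most $1/\delta$.

*Property (M1).* A probe changes every block probability by a factor within $1\pm1/K$. Its density $\omega_{j,t}$ relative to $\pi$ therefore lies in $[0,3]$. If $\|c\|\le\delta$, then $\|c\|_1\le\delta\sqrt{2KM}$. So the function
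$$f=-\sum_{j,t}\frac{c_{j,t}(\omega_{j,t}-1)}{2\delta\sqrt{2KM}}$$
has mean zero and satisfies $|f|\le1$. The distribution $\mu_c=\pi\cdot(1+f)$ satisfies (M1) with no error, for every seed. It is sampled by rejection, recomputing each $c_{j,t}=w\langle G_{j,t},\lambda\rangle$ when it is needed.

*Anti-concentration.* For $\lambda\in\mathbb R^D$, let
$$F_\lambda(\xi)=\langle\lambda,v(\pi[\xi])-\bar v\rangle=\sum_{S\ne\varnothing}a_S\prod_{i\in S}\xi_i.$$
This is a multilinear polynomial in the $K$ coordinates of $\xi$. Put $\gamma=1/(16K^4)$ and define the Euclidean norm
$$\|F_\lambda\|_*^2=\sum_Sa_S^2(\gamma/K)^{2|S|}.$$
We claim that, for $u$ uniform on the grid,
$$\Pr\Big[\max_t|F_\lambda(tu/K^2)|\ge\|F_\lambda\|_*/3\Big]\ge1/2.\tag{11}$$

Choose $S$ maximizing $|a_S|\gamma^{|S|}$, and let $k=|S|$. Since $\sum_{S'\ne\varnothing}K^{-2|S'|}\le1$, we have $|a_S|\gamma^k\ge\|F_\lambda\|_*$.

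Let $F^{(k)}$ be the homogeneous part of $F_\lambda$ of degree $k$. Once the variables outside $S$ are fixed, it is multilinear in $k$ variables, with leading coefficient $a_S$. Reveal these variables one at a time. For any reals $a$ and $b$,
$$\Pr\big[|au_i+b|<|a|/(8K)\big]\le\frac1{4K}+\frac1p\le\frac1{2K}.$$
So, with probability at least $1/2$, the leading coefficient shrinks by a factor of at most $8K$ at every step. In that case $|F^{(k)}(u)|\ge|a_S|(8K)^{-k}$.

Now consider $g(t)=F_\lambda(tu/K^2)$. It has degree at most $K$, it vanishes at $0$, and its $k$-th coefficient is $g_k=K^{-2k}F^{(k)}(u)$. Interpolate $g$ at the nodes $-K,\dots,K$, and put $\tau=1/(2K)$. For the Lagrange polynomial of a node $t\ne0$, the absolute value of the $k$-th coefficient times $\tau^k$ is at most
$$\frac{\tau\prod_{l\ne0,t}(|l|+\tau)}{(K+t)!\,(K-t)!}\le\tau(1+\tau)^{2K}\le3\tau,$$
because $(K+t)!\,(K-t)!\ge(K!)^2$. Summing over the $2K$ nonzero nodes gives $|g_k|\tau^k\le3\max_t|g(t)|$. On the event above, $|g_k|\tau^k\ge|a_S|\gamma^k$. This proves (11).

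*Property (M2).* The polynomials $F_\lambda$ form a space of dimension at most $D$. Give it the norm $\|\cdot\|_*/3$, and apply Lemma 9 to the quadratic form $F\mapsto\sum_tF(tu/K^2)^2$. With probability at least $1/2$ over the seed, simultaneously for all $\lambda$,
$$\|G^\top\lambda\|^2\ge\frac{M\|F_\lambda\|_*^2/288}{8\delta^2KM},\qquad\text{and hence}\qquad\|F_\lambda\|_*\le34\,\delta\sqrt{2K}\,\|G^\top\lambda\|.$$

Let $\|\lambda-\mathbf 1\|\le\delta$. By (R1) and (R2), $\langle\lambda,\bar v\rangle=-F_\lambda(\xi)$ for some $\xi$ with $\|\xi\|\le\kappa\delta\le\gamma/K$. Cauchy–Schwarz gives
$$|F_\lambda(\xi)|\le\|F_\lambda\|_*\big(e^{\|\xi\|^2K^2/\gamma^2}-1\big)^{1/2}\le32K^5\kappa\delta\,\|F_\lambda\|_*\le1088\,\kappa K^6\delta^2\,\|G^\top\lambda\|.$$
By the choice of $\delta$, this is at most $\frac\delta{16}\|G^\top\lambda\|$. So (M2) holds with probability at least $1/2$.

*The algorithm.* Run CFR-N on the CE system with $\eta=\varepsilon/m$, so that $\ell=O(\log(nm/\varepsilon))$. Draw a fresh seed in every iteration. Step 2 does not depend on (M2), so it always returns a weight.

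If $w<2^\ell$, estimate $\sum_j\ln(1-h_j)$ accurately enough to accept when it is at least $\delta^2/192$ and to reject when it is below $\delta^2/256$. On rejection, discard the step and draw another seed. An iteration takes at most two trials in expectation, and every accepted step satisfies relaxation (iii). Lemma 5 then shows that the output is always an $\varepsilon$-CE.

Finally, $r_{i,a,a'}(\pi)=\pi_i(a)\big(u_i(a',\pi_{-i})-u_i(a,\pi_{-i})\big)$ is available from the oracle for every product distribution $\pi$. The seed takes $O(D\log D)$ bits, and any entry of $C$ can be recomputed from it by enumerating the probes. The precision and linear-system arguments in the proof of Theorem 7 now give expected polynomial time and $O(D\ell)$ bits of memory. ∎
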